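\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\M}{{\mathrm M}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\GE}{{\mathrm{GE}}}
\newcommand{\E}{{\mathrm E}}
\newcommand{\PE}{{\mathrm{PE}}}
\newcommand{\T}{{\mathrm T}}
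\newcommand{\PT}{{\mathrm{PT}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oa}{{\overline\alpha}}
\newcommand{\ha}{{\widehat\alpha}}
\newcommand{\td}{\tilde\delta}

\begin{document}
\title{Jordan homomorphisms and the entire projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Jordan homomorphism $R\to R'$ of arbitrary rings determines a
harmonic mapping on all connected components of the projective line over $R$
at once. This mapping is functorial, and it is characterized by naturality and
equivariance. Its values are submodules of $R'^2$ which are isomorphic to a
complement. One cannot insist that they be free: there are Jordan isomorphic
rings of which only one has a connected projective line. We also answer the
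questions of Blunck and Havlicek on injectivity and surjectivity. The main
algebraic tool is a version of Herstein's theorem without surjectivity.
\end{abstract}

\section{Introduction}

\para
Since the work of \textsc{von Staudt} one has tried to describe in algebraic
terms the mappings between projective lines that preserve harmonic quadruples.
For lines over rings the answer involves \emph{Jordan homomorphisms}; the
history is told in \cite{hav20}. Let $\alpha:R\to R'$ be a Jordan homomorphism
and let $R''$ be the subring generated by $R^\alpha$. For rings of stable rank
$2$, \textsc{C.~Bartolone} \cite{bart} extended $R(t,1)\mapsto R'(t^\alpha,1)$
to the projective line $\PP(R)$. For arbitrary rings, \textsc{A.~Blunck} and
\textsc{H.~Havlicek} \cite[Theorem 4.4]{bh} obtained a homomorphism
$\alpha_\PE:\PE_2(R)\to\PE_2(R'')$ of projective elementary groups and an
equivariant harmonic mapping
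\begin{equation}\label{eq:oa}
 \oa:\ R(1,0)E(t_1)\cdots E(t_n)\mapsto
 R'(1,0)E(t_1^\alpha)\cdots E(t_n^\alpha),\qquad
 E(t):=\begin{pmatrix}t&1\\-1&0\end{pmatrix}.
\end{equation}
The domain of $\oa$ is the connected component $C$ of $R(1,0)$ in the distant
graph. Their extension to $\PP(R)$ depends on a choice of two matrices for each
further component. An equivariant extension is given for homomorphisms,
antihomomorphisms, and direct products of these \cite[Examples 4.10]{bh}. Later
accounts \cite{hav20}, as well as the converse theorem for rings with
sufficiently many units \cite{hav15}, also treat the components one at a time.

\para
Our aim is to dispose of these choices for all $R$, $R'$, and $\alpha$. We use
the \emph{extended projective line} $\GG(R)$, the set of all submodules of
$R^2$ that are isomorphic to a complement. Its free members of rank one are the
points of $\PP(R)$. We construct a harmonic mapping
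\[
 \ha:\GG(R)\to\GG(R')
\]
which extends $\oa$ and satisfies $\widehat{\alpha\beta}=\ha\widehat\beta$. At
the same time $\alpha_\PE$ extends to the group generated by all
transvections, which comes from a normal subgroup of $\GL_2(R)$ (Theorem
\ref{thm:main}). There is no other way to assign mappings to Jordan
homomorphisms that is compatible with ring homomorphisms and with the matrices
$E(t)$ (Theorem \ref{thm:unique}). For the universal Jordan homomorphism of
$R$, through which all others factor, the mapping is equivariant under the
whole group $\GL_2(R)$ (Theorem \ref{thm:universal}).

Two questions are left open in \cite[4.6]{bh}. Is $\oa$ injective whenever
$\alpha$ is? If $\oa$ maps $C$ onto the corresponding component $C''$ of
$\PP(R'')$, does it follow that $R^\alpha=R''$? Both answers are affirmative,
even for $\ha$ (Theorem \ref{thm:injsurj}).

One would like the same theorem with $\PP$ in place of $\GG$, but that
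statement is false. We determine exactly when a point of $\PP(R)$ goes to a
point of $\PP(R'')$ (Theorem \ref{thm:free}); this always happens if $R$ is
commutative. On the other hand, we give a Jordan \emph{isomorphism} $R\to R'$
for which $\PP(R')$ is connected and $\PP(R)$ has infinitely many components
(Theorem \ref{thm:toeplitz}). Thus the extended line is an invariant of the
Jordan structure of a ring, and the ordinary line is not.

\para
Our method rests on the observation that the transformations close to the
identity which fix two distant points become elementary when nilpotent scalars
are adjoined, no matter where the two points lie. So $\alpha_\PE$ can be
applied to them. Section \ref{se:elem} prepares this.

In Section \ref{se:prime} we prove that $\alpha$ is a homomorphism or an
antihomomorphism whenever $R''$ is prime (Theorem \ref{thm:prime}). This is due
to \textsc{Jacobson} and \textsc{Rickart} \cite{jr} for domains, and to
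\textsc{Herstein} \cite{her} and \textsc{Smiley} \cite{smi} for surjective
$\alpha$. The closest later results known to us concern reduced codomains
\cite{bre}, and algebras of characteristic $\ne2$ that are generated by double
commutators \cite{cao}; see also the survey \cite{bz}.

Section \ref{se:idem} combines the two ingredients in order to transfer
idempotent matrices from $R$ to $R'$. The description of pairs of distant
points by $3$-gradings of a Lie algebra, which we use there, is familiar from
\textsc{Bertram} and \textsc{Neeb} \cite{bn}. The geometric results follow in
Section \ref{se:line}, and Section \ref{se:ordinary} returns to the ordinary
projective line.

\section{The elementary subgroup and its lifts}\label{se:elem}

\para
Rings are associative and unital, and so are homomorphisms and subrings.
Mappings written as exponents are composed from left to right. Matrices act on
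rows from the right. We denote the standard matrix units of $\M_2(R)$ by
$E_{ij}$ and identify $a\in R$ with $\diag(a,a)$. Then the centre $Z(R)$ is
also the centre of $\M_2(R)$.

For a finite sequence $T=(t_1,\dots,t_n)$ in $R$ put
$E(T):=E(t_1)\cdots E(t_n)$. These matrices form the \emph{elementary
subgroup} $\E_2(R)$ of $\GL_2(R)$; see \cite{cohn}. It is generated by the
matrices
\begin{equation}\label{eq:transv}
 1+tE_{12}=E(-t,0,0,0),\qquad 1+tE_{21}=E(0,0,0,t),
\end{equation}
it is normalized by the invertible diagonal matrices, and it contains
$\diag(u,u^{-1})=E(-u,-u^{-1},-u)$ for all $u\in R^*$. Let $\GE_2(R)$ be the
group generated by $\E_2(R)$ and the invertible diagonal matrices. It contains
every invertible matrix whose $(1,1)$-entry is a unit. Since $\diag(u,1)$ and
$\diag(1,u)$ are congruent modulo $\E_2(R)$, the group $\GE_2(R)/\E_2(R)$ is
abelian.

The next lemma is a variant of a well known one of \textsc{Vaserstein}
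\cite{vas}.

\begin{lem}\label{lem:vas}
Let $J$ be a nilpotent ideal of $R$, $X\in\M_2(R)$, and $Y\in\M_2(J)$. Then
$(1+XY)(1+YX)^{-1}\in\E_2(R)$.
\end{lem}

\begin{proof}
We have $1+\M_2(J)\subseteq\GE_2(R)$, so we may compute in the abelian group
$\GE_2(R)/\E_2(R)$. Call $X$ good if the assertion holds for all $Y$. Each
$X\in\E_2(R)$ is good, since $1+XY=X(1+YX)X^{-1}$. A sum of good matrices
$X_1,X_2$ is good: with $Y_1:=Y(1+X_2Y)^{-1}=(1+YX_2)^{-1}Y$ we have
\[
 1+(X_1+X_2)Y=(1+X_1Y_1)(1+X_2Y),\qquad 1+Y(X_1+X_2)=(1+YX_2)(1+Y_1X_1).
\]
Finally, $tE_{11}=E(t)+E(0)^{-1}$, and multiplication by $E(0)$ on either side
moves the entry to the other positions. So every matrix is a sum of elements
of $\E_2(R)$.
\end{proof}

\para
A \emph{Jordan homomorphism} is an additive mapping $\alpha:R\to R'$ with
$1^\alpha=1$ and $(aba)^\alpha=a^\alpha b^\alpha a^\alpha$. It preserves
powers and the expressions $ab+ba$ and $abc+cba$. The subring generated by
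$R^\alpha$ is always denoted by $R''$. We build on the following result, which
is what makes $\alpha_\PE:E(T)\mapsto E(T^\alpha)$ well defined on
$\PE_2(R):=\E_2(R)/(\E_2(R)\cap Z(R))$.

\begin{thm}[{\cite[Theorem 3.6 (a)]{bh}}]\label{thm:bh}
If $E(T)\in Z(R)$, then $E(T^\alpha)\in Z(R'')$.
\end{thm}

\para\label{para:lift}
By a \emph{test ring} we mean a finite tensor product $k$ of rings $\ZZ[t]$
and $\ZZ[t]/(t^m)$, $m\ge1$. Its additive group is free. For an abelian group
$M$ we write $M_k:=M\otimes_\ZZ k$. An element $s\in k$ is \emph{unipotent} if
$s-1$ is nilpotent. For finitely many $m_d\in M$, $d\in\ZZ$, we have
\begin{equation}\label{eq:indep}
 \sum_d m_ds^d=0\text{ for all $k$ and all unipotent }s\in k
 \quad\Longrightarrow\quad m_d=0\text{ for all }d.
\end{equation}
Indeed, multiply by a power of $s$ to obtain a polynomial, and take
$s=1+\eps\in\ZZ[\eps]/(\eps^m)$ with $m$ large. The letter $\eta$ is reserved
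for an adjoined indeterminate with $\eta^2=0$.

The $k$-linear extension $\alpha_k:R_k\to R'_k$ of $\alpha$ is a Jordan
homomorphism whose image generates $R''_k$. We usually write $\alpha$ for it.
A \emph{lift} of $g\in\E_2(R_k)$ is a matrix
\[
 h=wE(T^\alpha),
\]
where $g=E(T)$ and $w$ is a unit of $R'_k$ that commutes with all elements of
$R^\alpha$. By Theorem \ref{thm:bh}, two lifts of $g$ differ by such a factor
$w$. Lifts are compatible with products, inverses, and homomorphisms of test
rings. If $R'=R''$, then the factors $w$ are the central units. In this case
conjugation by a lift of $g$ is an automorphism of $\M_2(R'_k)$ depending only
on $g$, and every matrix which induces this automorphism is a lift of $g$.

\begin{lem}\label{lem:compose}
Let $\beta$ be a Jordan homomorphism defined on $R'$. If $h\in\E_2(R''_k)$ is a
lift of $g$ under $\alpha$, and $h'$ is a lift of $h$ under $\beta$, then $h'$
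is a lift of $g$ under $\alpha\beta$.
\end{lem}

\begin{proof}
Write $g=E(T)$. Then $hE(T^\alpha)^{-1}$ is central in $R''_k$ and equals
$E(T_1)$ for a sequence $T_1$ in $R''_k$. Theorem \ref{thm:bh}, applied to the
restriction of $\beta$ to $R''_k$, shows that $E(T_1^\beta)$ is a scalar
commuting with $R^{\alpha\beta}$. Now $h'=wE(T_1^\beta)E(T^{\alpha\beta})$,
where $w$ commutes with $R'^\beta$.
\end{proof}

\section{Jordan homomorphisms and prime rings}\label{se:prime}

\para
In this section we put $S:=R''$ and abbreviate $a^\alpha$ to $a'$. Define
\begin{gather*}
 \delta(a,b):=a'b'-(ab)',\qquad \td(a,b):=a'b'-(ba)',\\
 \gamma(a,b,x):=\delta(ab,x)+\delta(bx,a)+\delta(xa,b).
\end{gather*}
As in \cite{bre}, let $V$ and $W$ be the ideals of $S$ generated by the values
of $\delta$ and $\td$, respectively. So $\alpha$ is a homomorphism modulo $V$
and an antihomomorphism modulo $W$. The relation $\delta\td=0$ below is
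classical \cite{jr,her}, and (c) appears in \cite{cao} in a situation where
$\gamma$ vanishes. Our task is to control $\gamma$ in general.

\begin{lem}\label{lem:id}
The mappings $\delta$, $\td$, $\gamma$ are additive in each variable and
alternating. For all $a,b,x\in R$ the following hold.
\begin{enumerate}
\item $\delta(a,b)+\td(a,b)=[a',b']$ and
 $\delta(a,b)\td(a,b)=\td(a,b)\delta(a,b)=0$.
\item $\gamma(a,b,x)\in Z(S)$.
\item $\delta(a,b)x'=\delta(a,xb)-b'\delta(a,x)-\gamma(a,b,x)$.
\item $\delta(a,b)\td(a,x)=\gamma(a,b,x)a'-\gamma(a,b,ax)$ and\\
 $\td(a,x)\delta(a,b)=\gamma(a,b,x)a'+\gamma(a,x,ba)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\alpha$ preserves squares, $\delta$ and $\td$ are alternating. The
mapping $\gamma$ is invariant under cyclic permutations, and expansion gives
$\gamma(a,a,x)=\delta(a^2,x)+\delta(ax+xa,a)=0$. If $\alpha$ is regarded as a
Jordan homomorphism $R^\op\to S$, then $\delta$ and $\td$ are interchanged and
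$\gamma$ becomes $-\gamma$. The latter follows from
$\td(a,b)=\delta(a,b)+[a,b]'$ and
\begin{equation}\label{eq:cyc}
 [ab,x]+[bx,a]+[xa,b]=0.
\end{equation}

(a) We have $\td(a,b)=(ab)'-b'a'$. This gives the first formula and
\[
 \delta(a,b)\td(a,b)=a'b'(ab)'+(ab)'b'a'-a'b'^2a'-(ab)'^2=0.
\]
For the reverse product pass to $R^\op$.

(b) For $r\in R$,
\begin{align*}
 [\delta(a,b),r']&=\delta(a,b)r'+r'\delta(b,a)\\
 &=(abr+rba)'-(ab)'r'-r'(ba)'=\delta(r,[a,b]).
\end{align*}
By (\ref{eq:cyc}), $\gamma(a,b,x)$ commutes with every $r'$.

(c) We compute
\begin{align*}
 b'\delta(a,x)-\delta(b,a)x'&=(ba)'x'-b'(ax)'\\
 &=\delta(ba,x)+\delta(ax,b)=\delta(a,xb)-\gamma(a,b,x).
\end{align*}

(d) Putting $x=a$ in (c) gives $\delta(a,b)a'=\delta(a,ab)$ for all $b$. Using
this and (c), we get
\begin{align*}
 \delta(a,b)(ax)'&=\delta(a,axb)-b'\delta(a,ax)-\gamma(a,b,ax),\\
 \delta(a,b)x'a'&=\delta(a,axb)-b'\delta(a,ax)-\gamma(a,b,x)a'.
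\end{align*}
The difference is the first formula. For the second, pass to $R^\op$ and
interchange $b$ and $x$.
\end{proof}

\begin{thm}\label{thm:prime}
If the image of a Jordan homomorphism $\alpha$ generates a prime ring, then
$\alpha$ is a homomorphism or an antihomomorphism.
\end{thm}

\begin{proof}
We first show that $\gamma=0$. Let $F$ be the field of fractions of $Z(S)$.
Then $Q:=S\otimes_{Z(S)}F$ is a prime $F$-algebra containing $S$. Each coset
$a'+F$ contains at most one nilpotent element, which we denote by $n_a$ if it
exists.

Suppose that $c:=\gamma(a,b,x)\neq0$. Linearizing Lemma \ref{lem:id} (a) gives
\begin{align*}
 G&:=\delta(a,b)\td(a,x)=-\delta(a,x)\td(a,b),\\
 H&:=\td(a,x)\delta(a,b)=-\td(a,b)\delta(a,x).
\end{align*}
Hence $G\delta(a,b)=0$ and $H\td(a,b)=0$, and so $G^2=H^2=0$. By Lemma
\ref{lem:id} (d), both $G$ and $H$ lie in $ca'+F$. Therefore $n_a$ exists,
$G=H=cn_a$, and $n_a^2=0$. Moreover
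$n_a[a',b']=n_a(\delta(a,b)+\td(a,b))=0$, which means that $n_ab'n_a=0$.

The same argument applies to the triples $(b,a,x)$ and $(a+b,b,x)$. So $n_b$
and $n_{a+b}$ exist and have square zero, and $n_an_bn_a=n_bn_an_b=0$. It
follows that $(n_a+n_b)^3=0$. Thus $n_a+n_b=n_{a+b}$, and squaring yields
$n_an_b=-n_bn_a$.

Keep $a$ and $x$ fixed. The elements $b$ with $\gamma(a,b,x)\ne0$ form the
complement of a proper subgroup of $(R,+)$, so they generate this group. Hence
the corresponding $n_b$ generate the $F$-algebra $Q$. They anticommute with
$n_a$, so $n_aQn_a=0$ and $n_a=0$. As this holds for every triple on which
$\gamma$ does not vanish, all these $n_b$ are zero as well, and $Q=F$. But then
Lemma \ref{lem:id} (a) gives $\td=-\delta$ and $\delta(a,b)^2=0$ for all $a,b$.
So $\delta=0$ and $\gamma=0$, a contradiction.

Thus $\gamma=0$. For $a\in R$, Lemma \ref{lem:id} (c) shows that the left ideal
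$L$ generated by $\delta(a,R)$ is two-sided, and (d) shows that
$L\td(a,R)=0$. By primeness, $\delta(a,R)=0$ or $\td(a,R)=0$. Each of these
conditions on $a$ defines a subgroup of $(R,+)$, and no group is the union of
two proper subgroups. Hence $\delta=0$ or $\td=0$.
\end{proof}

\begin{cor}\label{cor:nil}
For every Jordan homomorphism, $V\cap W$ is contained in the prime radical of
$R''$. In particular, the ideal $N:=\M_2(V\cap W)$ of $\M_2(R'')$ is locally
nilpotent.
\end{cor}

\begin{proof}
By Theorem \ref{thm:prime}, each prime ideal of $R''$ contains $V$ or $W$. The
prime radical of a ring is locally nilpotent \cite[\S10]{lam}, and this
property passes to matrices.
\end{proof}

\para
For $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\M_2(R)$
put
\[
 X^\alpha:=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix},\qquad
 X^\natural:=\begin{pmatrix}d'&-b'\\-c'&a'\end{pmatrix}.
\]
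Congruences of matrices modulo $V$ or $W$ are understood entrywise, also over
test rings. Modulo $V$ the mapping $X\mapsto X^\alpha$ is a homomorphism.
Modulo $W$ the mapping $X\mapsto X^\natural$ is an antihomomorphism, and
$E(t)^\natural=E(t')^{-1}$. So for $g=E(T)$ we have
\begin{equation}\label{eq:VW}
 E(T^\alpha)\equiv g^\alpha\pmod V,\qquad
 E(T^\alpha)\equiv (g^{-1})^\natural\pmod W;
\end{equation}
compare \cite[Examples 3.8 (a), (b)]{bh}.

\section{Idempotent matrices}\label{se:idem}

\para
From now on $A:=\M_2(R)$ and $B:=\M_2(R'')$. For an idempotent $e\in A$ let
\[
 A_1(e):=eA(1-e),\quad A_0(e):=eAe+(1-e)A(1-e),\quad A_{-1}(e):=(1-e)Ae,
\]
with the same notation in other rings. For a unipotent $s\in k$ put
\[
 \tau_e(s):=se+s^{-1}(1-e).
\]
Conjugation $X\mapsto\tau_e(s)X\tau_e(s)^{-1}$ multiplies $A_d(e)$ by
$s^{2d}$. We call $e$ \emph{balanced} if there are $x_0\in A_1(e)$ and
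$y_0\in A_{-1}(e)$ with
\begin{equation}\label{eq:bal}
 x_0y_0=e,\qquad y_0x_0=1-e.
\end{equation}
Then $e,x_0,y_0,1-e$ is a system of matrix units, so $A\cong\M_2(eAe)$. In
particular $AeA=A(1-e)A=A$. Moreover, the additive group $\fg$ generated by
all commutators of $A$ satisfies
\begin{equation}\label{eq:g}
 \fg=A_1(e)+[A_1(e),A_{-1}(e)]+A_{-1}(e).
\end{equation}
Indeed, in $\M_2(eAe)$ both sides consist of the matrices whose trace is a sum
of commutators.

Lemma \ref{lem:vas} shows that the following matrices are in $\E_2(R_k)$
whenever $e$ is balanced:
\begin{equation}\label{eq:three}
 \tau_e(s),\qquad 1+tx\quad(x\in A_{\pm1}(e),\ t\in k\text{ nilpotent}).
\end{equation}
For the first take $X=x_0$ and $Y=(s-1)y_0$; for the second take $Y=tx$ and
$X=e$ or $X=1-e$. The lemma also gives $1+\eta X\in\E_2(R_{k[\eta]})$ for all
$X\in\fg_k$.

The construction of $\ha$ is based on the next theorem.

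\begin{thm}\label{thm:idem}
Let $\alpha:R\to R'$ be a Jordan homomorphism and $e\in A$ a balanced
idempotent.
\begin{enumerate}
\item There is a unique idempotent $\hat e\in\M_2(R')$ such that
 $\tau_{\hat e}(s)$ is a lift of $\tau_e(s)$ for all test rings and all
 unipotent $s$. It is a balanced idempotent of $B$.
\item For $x\in A_{\pm1}(e)$ there is a unique $\hat x\in B_{\pm1}(\hat e)$
 such that $1+\eta\hat x$ is a lift of $1+\eta x$. It depends additively on
 $x$, and $1+t\hat x$ is a lift of $1+tx$ for every nilpotent element $t$ of a
 test ring.
\item If $x\in A_{\pm1}(e)$ and $y\in A_{\mp1}(e)$, then
 $\widehat{xyx}=\hat x\hat y\hat x$, and $1+\eta[\hat x,\hat y]$ is a lift of
 $1+\eta[x,y]$. If $x_0,y_0$ satisfy \textup{(\ref{eq:bal})}, then
 $\hat x_0\hat y_0=\hat e$ and $\hat y_0\hat x_0=1-\hat e$.
\item The ring $B$ is generated by its centre and the elements $\hat x$,
 $x\in A_{\pm1}(e)$.
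\item We have $\hat e\equiv e^\alpha\pmod V$ and
 $\hat e\equiv1-e^\natural\pmod W$.
\end{enumerate}
\end{thm}

\begin{proof}
Until the last step we assume $R'=R''$ and write $Z:=Z(B)$. We fix $x_0,y_0$
satisfying (\ref{eq:bal}).

\step{Step 1: A homomorphism of Lie rings.}
Let $X\in\fg$. Modulo $\eta$, a lift of $1+\eta X$ is a central unit. Dividing
by it, we get a lift $1+\eta X'$, where $X'\in B$ is unique modulo $Z$. So
$\lambda(X):=X'+Z$ defines an additive mapping $\lambda:\fg\to B/Z$. Extend it
$k$-linearly to $\fg_k\to B_k/Z_k$. The substitutions $\eta\mapsto a\eta$,
$a\in k$, show that also for $X\in\fg_k$ the matrix $1+\eta X'$ is a lift of
$1+\eta X$ exactly when $X'\in\lambda(X)$. Consequently, if $h$ is a lift of
$g\in\E_2(R_k)$, then
\begin{equation}\label{eq:ad}
 \lambda(gXg^{-1})=h\lambda(X)h^{-1}\qquad(X\in\fg_k).
\end{equation}
Taking $g=1+\eta Y$ with $Y\in\fg$, we see that $\lambda$ preserves
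commutators.

By (\ref{eq:transv}), $\lambda(rE_{ij})=r^\alpha E_{ij}+Z$ for $i\ne j$, and
the matrices $r^\alpha E_{ij}$ generate $B$. In view of (\ref{eq:g}), $B$ is
therefore generated by $Z$ and any choice of representatives of the cosets
$\lambda(x)$, $x\in A_{\pm1}(e)$.

\step{Step 2: A grading of $B$.}
Let $\theta_s$ be the automorphism $b\mapsto hbh^{-1}$ of $B_k$, where $h$ is a
lift of $\tau_e(s)$. These automorphisms commute with each other and fix $Z_k$
elementwise. For $d\in\ZZ$ put
\[
 B^d:=\{b\in B\mid\theta_s(b)=s^{2d}b\text{ for all $k$ and all unipotent
 }s\in k\}.
\]
By (\ref{eq:indep}) the sum of the $B^d$ is direct. It is a graded subring,
and $Z\subseteq B^0$.

Let $x\in A_1(e)$ and $x'\in\lambda(x)$. By (\ref{eq:ad}),
$\theta_s(x')=s^2x'+z(s)$ with $z(s)\in Z_k$. Let
$s_0:=1+\eps\in\ZZ[\eps]/(\eps^3)$. Over $k[\eps]/(\eps^3)$ the equation
$\theta_s\theta_{s_0}(x')=\theta_{s_0}\theta_s(x')$ reads
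\[
 (2\eps+\eps^2)z(s)=(s^2-1)z(s_0).
\]
Hence $z(s)=(s^2-1)z_2$, where $z_2\in Z$ is the coefficient of $\eps^2$ in
$z(s_0)$. So $\hat x:=x'+z_2$ lies in $B^1$. It is the only element of
$\lambda(x)\cap B^1$, and it therefore depends additively on $x$. Replacing
$e$ by $1-e$, we obtain $\hat y\in\lambda(y)\cap B^{-1}$ for
$y\in A_{-1}(e)$. Step 1 now gives (d), the assertion on commutators in (c),
and
\[
 B=\bigoplus_{d\in\ZZ}B^d.
\]

\step{Step 3: Reduction modulo $V$ and $W$.}
Let $x\in A_{\pm1}(e)$. By (\ref{eq:VW}), $\hat x-x^\alpha$ is congruent modulo
$V$ to an element of $Z$, so it is fixed by $\theta_s$ modulo $V$. But modulo
$V$ the automorphism $\theta_s$ is conjugation by $\tau_e(s)^\alpha$, so it
multiplies both $\hat x$ and $x^\alpha$ by $s^{\pm2}$. By (\ref{eq:indep}),
$\hat x\equiv x^\alpha\pmod V$. The second congruence in (\ref{eq:VW}) yields
in the same way $\hat x\equiv-x^\natural\pmod W$.

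Thus $\hat x_0\hat y_0\in B^0$ is congruent to $e^\alpha$ modulo $V$ and to
$(y_0x_0)^\natural=1-e^\natural$ modulo $W$. So it is idempotent modulo the
ideal $N$ of Corollary \ref{cor:nil}. Since $N$ is nil, there is an idempotent
$f\in\ZZ[\hat x_0\hat y_0]\subseteq B^0$ such that
\begin{equation}\label{eq:f}
 f\equiv\hat x_0\hat y_0\pmod N,\qquad 1-f\equiv\hat y_0\hat x_0\pmod N.
\end{equation}
Here the second congruence follows by checking it modulo $V$ and modulo $W$.
In the same way (\ref{eq:VW}) shows that
\begin{equation}\label{eq:h}
 E(T^\alpha)\equiv\tau_f(s)\pmod{N_k}\qquad\text{whenever }E(T)=\tau_e(s).
\end{equation}

\step{Step 4: The grading is the one given by $f$.}
Since $f\in B^0$, each $B^d$ is the sum of the groups $B^d\cap B_j(f)$,
$j\in\{-1,0,1\}$. Suppose that $b$ lies in one of them and that $d\neq j$. Put
$l:=2|d-j|$ and $s:=1+\eps\in k:=\ZZ[\eps]/(\eps^{l+1})$. With $T$ as in
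(\ref{eq:h}), let $w$ be $\tau_f(s)^{-1}E(T^\alpha)$ if $d>j$, and its inverse
if $d<j$. Then
\[
 w\in1+N_k,\qquad wbw^{-1}=(1+\eps)^lb.
\]
The coefficients of $w-1$ and $w^{-1}-1$ generate a non-unital subring $N_0$
of $N$, which is nilpotent by Corollary \ref{cor:nil}. Comparing the
coefficients of $\eps^l$ gives
\[
 b\in N_0b+bN_0+N_0bN_0 .
\]
Iterating this relation, we obtain $b=0$.

Hence $B^d=B_d(f)$ for $|d|\le1$, and $B^d=0$ otherwise. So $\theta_s$ is
conjugation by $\tau_f(s)$, that is, $\tau_f(s)$ is a lift of $\tau_e(s)$. We
put $\hat e:=f$. Then (e) holds by Step 3.

\step{Step 5: Transvections.}
Let $x\in A_1(e)$; the case $x\in A_{-1}(e)$ is symmetric. For the last
assertion of (b) it suffices to consider $t\in k=\ZZ[t]/(t^m)$. Let $h$ be a
lift of $1+tx$, and let $\varphi_t$ be conjugation by $(1+t\hat x)^{-1}h$. As
$\hat x\in\lambda(x)$, we have
\[
 \varphi_t(b)=b+\sum_{2\le i<m}t^iD_i(b)\qquad(b\in B)
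\]
with additive mappings $D_i:B\to B$. Let $s$ be unipotent in a second test
ring. Conjugation by $\tau_e(s)$ takes $1+tx$ to $1+s^2tx$, and $\theta_s$
takes $1+t\hat x$ to $1+s^2t\hat x$. So
$\theta_s\circ\varphi_t=\varphi_{s^2t}\circ\theta_s$, which gives
$D_i(B^d)\subseteq B^{d+i}$.

Suppose that some $D_i$ is non-zero, and take the least such $i$. Then $D_i$
is a derivation, and $D_i(f)\in B^i=0$. So $D_i$ preserves each $B_d(f)=B^d$.
Thus $D_i(B^d)\subseteq B^d\cap B^{d+i}=0$, a contradiction. Hence $\varphi_t$
is the identity, and $1+t\hat x$ is a lift of $1+tx$.

\step{Step 6: Matrix units.}
Let $x,y$ be as in (c) and $k=\ZZ[t]/(t^3)$. We have
$(1+tx)y(1-tx)=y+t[x,y]-t^2xyx$. By (\ref{eq:ad}) and Step 5,
$\hat x\hat y\hat x\in\lambda(xyx)$. As $\hat x\hat y\hat x\in B^{\pm1}$, it
equals $\widehat{xyx}$. In particular, $\hat x_0\hat y_0$ is an idempotent of
$fBf$. By (\ref{eq:f}), $f-\hat x_0\hat y_0$ is an idempotent in the nil ideal
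$N$, hence zero. Likewise $\hat y_0\hat x_0=1-f$. This proves (c) and shows
that $\hat e$ is balanced.

\step{Step 7: Uniqueness.}
Now let $R'$ be arbitrary. Lifts under $R\to R''$ are lifts under $R\to R'$,
so only uniqueness remains. Let $e'$ be an idempotent of $B':=\M_2(R')$ with
the property in (a). Then $\tau_{e'}(s)$ and $\tau_{\hat e}(s)$ act on $B_k$ by
the same conjugation. By (\ref{eq:indep}), $\hat x_0\in B'_1(e')$ and
$\hat y_0\in B'_{-1}(e')$. So $\hat e\in e'B'e'$ and
$1-\hat e\in(1-e')B'(1-e')$, whence $\hat e=e'$. Finally, two elements with the
property in (b) differ by an element of $B_{\pm1}(\hat e)$ which commutes with
$\hat e$, and such an element is zero.
\end{proof}

\para\label{para:rem}
The element $\hat x$ is always formed with respect to an idempotent $e$ that
will be clear from the context. The uniqueness statements have several
immediate consequences. We have $\widehat{1-e}=1-\hat e$. For $e=E_{11}$ we get
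$\hat e=E_{11}$ and $\widehat{rE_{ij}}=r^\alpha E_{ij}$, $i\neq j$. If $\alpha$
is a ring homomorphism, then $\hat e=e^\alpha$. If $\alpha$ is replaced by
$\alpha_k$, then $\hat e$ is unchanged and $x\mapsto\hat x$ is extended
$k$-linearly.

A matrix $1+x$ with $x\in A_1(f)$ need not be elementary. Nevertheless it is
respected by our construction:

\begin{prop}\label{prop:equiv}
\begin{enumerate}
\item The mapping $e\mapsto\hat e$ belonging to a product $\alpha\beta$ of
 Jordan homomorphisms is the product of the mappings belonging to $\alpha$ and
 $\beta$.
\item Let $e,f\in A$ be balanced idempotents and $x\in A_{\pm1}(f)$. Then the
 image of $(1+x)e(1-x)$ under this mapping is $(1+\hat x)\hat e(1-\hat x)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\hat e$ is balanced in $B$, we have
$\tau_{\hat e}(s)\in\E_2(R''_k)$ by (\ref{eq:three}). Apply Lemma
\ref{lem:compose} and the uniqueness in Theorem \ref{thm:idem} (a).

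(b) Let $g\in\E_2(R)$, and let $h\in\GL_2(R'')$ be a lift of $g$. Then
$h\tau_{\hat e}(s)h^{-1}$ is a lift of $g\tau_e(s)g^{-1}$, so
\begin{equation}\label{eq:conj}
 \widehat{geg^{-1}}=h\hat eh^{-1}.
\end{equation}
Now consider the balanced idempotent $e(t):=(1+tx)e(1-tx)$ over $R[t]$ and its
image $\widehat{e(t)}\in B[t]$ under $\alpha_{\ZZ[t]}$. By (a), the formation
of this image commutes with homomorphisms of test rings. Over
$k=\ZZ[t]/(t^m)$ the matrix $1+tx$ is elementary and has the lift $1+t\hat x$.
So (\ref{eq:conj}), applied to $\alpha_k$, gives
\[
 \widehat{e(t)}\equiv(1+t\hat x)\hat e(1-t\hat x)\pmod{t^m}.
\]
This holds for all $m$, so the two polynomials are equal. Put $t=1$.
\end{proof}

\section{The extended projective line}\label{se:line}

\para
Let $\GG(R)$ be the set of all submodules of the left module $R^2$ that are
isomorphic to one of their complements. These are the row spaces $R^2e$ of the
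balanced idempotents; equivalently, they are the submodules which occur in a
triple of mutually complementary submodules. For vector spaces this set is
studied in \cite{bh05}. All complements of a direct summand are isomorphic, so
every idempotent whose row space lies in $\GG(R)$ is balanced. The projective
line $\PP(R)=R(1,0)\GL_2(R)$ consists of those points of $\GG(R)$ which are
free of rank one. The connected component of $R(1,0)$ in $\PP(R)$ is
$C=R(1,0)\E_2(R)$; see \cite[4.1]{bh}.

Two points of $\GG(R)$ are \emph{distant} if they are complementary. A
quadruple is \emph{harmonic} if it has the form
\begin{equation}\label{eq:harm}
 \big(R^2e,\ R^2(1-e),\ R^2(e+x_0),\ R^2(e-x_0)\big)
\end{equation}
with $e$ and $x_0$ as in (\ref{eq:bal}). On $\PP(R)$ these are the usual
notions, because there (\ref{eq:harm}) is equivalent under $\GL_2(R)$ to
$(R(1,0),R(0,1),R(1,u),R(1,-u))$ with $u\in R^*$.

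The equation $R^2e=R^2f$ means that $ef=e$ and $fe=f$. Hence a ring
homomorphism $\mu:R\to R'$ induces the \emph{base change}
$R^2e\mapsto R'^2e^\mu$, which is injective if $\mu$ is. In this way we regard
$\GG(R'')$ as a subset of $\GG(R')$, and $\GG(R)$ as a subset of $\GG(R_k)$.
For the same reason $\Aut\M_2(R)$ acts on $\GG(R)$.

Let $\T_2(R)$ be the group generated by all \emph{transvections} $1+x$, where
$x\in A_1(e)$ and $e$ is balanced. It is normal in $\GL_2(R)$ and contains
$\E_2(R)$. We put $\PT_2(R):=\T_2(R)/(\T_2(R)\cap Z(R))$. This group contains
$\PE_2(R)$.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\alpha:R\to R'$ be a Jordan homomorphism of arbitrary rings.
\begin{enumerate}
\item The mapping
\[
 \ha:\GG(R)\to\GG(R'')\subseteq\GG(R'):R^2e\mapsto R'^2\hat e
\]
 is well defined and extends $\oa$. It preserves distant pairs and harmonic
 quadruples.
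\item The assignment $1+x\mapsto1+\hat x$ induces a homomorphism
 $\alpha_\PT:\PT_2(R)\to\PT_2(R'')$ which extends $\alpha_\PE$. The mapping
 $\ha:\GG(R)\to\GG(R'')$ is equivariant with respect to $\alpha_\PT$.
\item If $\alpha$ is a ring homomorphism, then $\ha$ is the base change. For
 every Jordan homomorphism $\beta$ defined on $R'$ we have
 $\widehat{\alpha\beta}=\ha\widehat\beta$. In particular, $\ha$ is bijective
 if $\alpha$ is.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $R^2e=R^2f$, then $y:=f-e\in A_{-1}(e)$ and $f=(1+y)e(1-y)$. By
Proposition \ref{prop:equiv} (b), $\hat f=\hat e+\hat y$ with
$\hat y\in B_{-1}(\hat e)$. So $\hat e$ and $\hat f$ have the same row space,
and $\ha$ is well defined. Since $(R^2e)g=R^2g^{-1}eg$, the same proposition
gives
\begin{equation}\label{eq:equiv}
 (p(1+x))^\ha=p^\ha(1+\hat x)
\end{equation}
for all $p\in\GG(R)$ and all transvections $1+x$. By \ref{para:rem} we have
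$R(1,0)^\ha=R'(1,0)$, and (\ref{eq:conj}) shows that
\begin{equation}\label{eq:equivE}
 (pg)^\ha=p^\ha h
\end{equation}
if $h\in\GL_2(R'')$ is a lift of $g\in\E_2(R)$. So $\ha$ extends
(\ref{eq:oa}). In particular,
\begin{equation}\label{eq:affine}
 R(t,1)^\ha=R'(t^\alpha,1),\qquad R(1,t)^\ha=R'(1,t^\alpha).
\end{equation}

A distant pair has the form $(R^2e,R^2(1-e))$, and its image is
$(R'^2\hat e,R'^2(1-\hat e))$. Furthermore
$R^2(e\pm x_0)=(R^2e)(1\pm x_0)$ goes to $R'^2(\hat e\pm\hat x_0)$ by
(\ref{eq:equiv}). By Theorem \ref{thm:idem} (c), the image of (\ref{eq:harm})
is harmonic.

(b) Suppose that a product $(1+x_1)\cdots(1+x_n)$ of transvections lies in
$Z(R)$. By (\ref{eq:equiv}), the matrix $(1+\hat x_1)\cdots(1+\hat x_n)$ fixes
every point in the image of $\ha$. As it fixes $R''(1,0)$ and all
$R''(t^\alpha,1)$, it is a scalar commuting with $R^\alpha$, and so it lies in
$Z(R'')$. Hence $\alpha_\PT$ is well defined. It extends $\alpha_\PE$ by
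(\ref{eq:transv}) and \ref{para:rem}, and the equivariance is
(\ref{eq:equiv}).

(c) This follows from \ref{para:rem} and Proposition \ref{prop:equiv} (a).
\end{proof}

The next lemma says that a point is determined by its infinitesimal
stabilizer.

\begin{lem}\label{lem:fix}
Let $R'=R''$, $p\in\GG(R)$, and $q\in\GG(R')$. Assume that for all
$k=\ZZ[\eps]/(\eps^m)$ and all $g\in\E_2(R_k)$ with $g\equiv1\pmod\eps$ and
$pg=p$, the lifts of $g$ fix $q$. Then $q=p^\ha$.
\end{lem}

\begin{proof}
Write $p=R^2e$ and $q=R'^2f$. The set
\[
 \cO:=\{b\in B\mid qb\subseteq q\}=\{b\in B\mid fb(1-f)=0\}
\]
is a subring containing $Z(B)$. It contains the coefficients of every matrix
over $R'_k$ that fixes $q$. Let $x\in A_1(e)$ and $y\in A_{-1}(e)$. The point
$p$ is fixed by $\tau_e(1+\eps)$, $1+\eta y$, and $1+\eta[x,y]$. These matrices
have the lifts
\[
 (1+\eps)\tau_{\hat e}(1+\eps)=1+(2\eps+\eps^2)\hat e,\qquad
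 1+\eta\hat y,\qquad 1+\eta[\hat x,\hat y].
\]
So $\cO$ contains $\hat e$, $\hat y$, and $[\hat x,\hat y]$, and therefore also
$\hat x\hat y=\hat e[\hat x,\hat y]$ and $\hat y\hat x$.

By Theorem \ref{thm:idem} (d), $B$ is spanned over its centre by $1$ and the
words in which elements $\hat x$ and $\hat y$ alternate. All these words lie in
$\cO$, except possibly those in $B_1(\hat e)$. Thus $\cO$ contains
$B_0(\hat e)+B_{-1}(\hat e)=B\hat e+(1-\hat e)B$, so that
\[
 fB\hat e(1-f)=0,\qquad f(1-\hat e)B(1-f)=0.
\]
As $f$ is balanced, $BfB=B(1-f)B=B$. Hence $\hat ef=\hat e$ and $f\hat e=f$,
which means that $q=p^\ha$.
\end{proof}

\begin{thm}\label{thm:unique}
Suppose that to every Jordan homomorphism $\alpha:R\to R'$ there is assigned a
mapping $\tilde\alpha:\PP(R)\to\GG(R')$ with the following properties.
\begin{enumerate}
\item $(pE(t))^{\tilde\alpha}=p^{\tilde\alpha}E(t^\alpha)$ for all $p$ and all
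 $t\in R$.
\item If $\mu,\nu$ are ring homomorphisms and $\alpha,\beta$ are Jordan
 homomorphisms with $\alpha\nu=\mu\beta$, then
 $\tilde\alpha\hat\nu=\hat\mu\tilde\beta$, where $\hat\mu,\hat\nu$ are the base
 changes.
\end{enumerate}
Then $\tilde\alpha$ is the restriction of $\ha$ for every $\alpha$. The same
holds with $\GG(R)$ in place of $\PP(R)$.
\end{thm}

\begin{proof}
Applying (b) to the inclusion $R''\to R'$, we may assume that $R'=R''$. Again
by (b), the mapping assigned to $\alpha_k$ extends $\tilde\alpha$. If
$g=E(T)\in\E_2(R_k)$ fixes $p$, then (a) shows that $E(T^\alpha)$ fixes
$p^{\tilde\alpha}$. Now use Lemma \ref{lem:fix}.
\end{proof}

We can now settle the questions from \cite[4.6]{bh}.

\begin{thm}\label{thm:injsurj}
\begin{enumerate}
\item The mapping $\ha$ is injective if and only if $\alpha$ is injective.
\item The image of $\ha$ contains $C''=R''(1,0)\E_2(R'')$ if and only if
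 $R^\alpha=R''$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $R'=R''=:S$.

(a) Necessity follows from (\ref{eq:affine}). Let $\alpha$ be injective; then
so is every $\alpha_k$. We claim that $\hat x=0$ implies $x=0$ for
$x\in A_1(e)$. Indeed, if $\hat x=0$, then each point $p$ has the same image as
$p(1+\eta x)$. For $p=R(t,1)$ the point $p(1+\eta x)$ is generated by a row
$(*,1)$, and for $p=R(1,0)$ by a row $(1,*)$. By (\ref{eq:affine}), $1+\eta x$
fixes all these points. So $x$ is central, and $x=ex-xe=0$. The claim holds for
$\alpha_k$ as well.

Suppose that $p^\ha=q^\ha$ with $q=R^2e$. Let $g$ be as in Lemma
\ref{lem:fix}, and let $h$ be a lift of $g$. By (\ref{eq:equivE}),
\[
 (qg)^\ha=q^\ha h=p^\ha h=(pg)^\ha=q^\ha .
\]
Since $g\equiv1\pmod\eps$, the element $ege$ is a unit of $eA_ke$. So
$qg=q(1+x)$ with $x:=(ege)^{-1}eg(1-e)\in A_1(e)_k$. Now (\ref{eq:equiv}) shows
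that $\hat e+\hat x$ and $\hat e$ have the same row space. Hence $\hat x=0$,
$x=0$, and $qg=q$. Lemma \ref{lem:fix}, applied to the identity of $R$, gives
$q=p$.

(b) Sufficiency is clear from (\ref{eq:oa}). Conversely, put $J:=R^\alpha$ and
let $t\in S$. There is a balanced $e$ with $S^2\hat e=S(t,1)$. Choose $x_0,y_0$
as in (\ref{eq:bal}). Both the kernel and the image of $\hat y_0$ equal
$S(t,1)$. So there is a unit $u\in S$ with
$(a,b)\hat y_0=(a-bt)u(t,1)$ for all $a,b\in S$. Over $k=\ZZ[\eps]/(\eps^3)$
the point $R_k(1,0)(1+\eps y_0)$ has the form $R_k(1,r)$. Its image is
\[
 S_k(1,r^\alpha)=S_k(1+\eps ut,\eps u)=S_k(1,\eps u-\eps^2utu).
\]
We have shown:
\begin{equation}\label{eq:utu}
 \text{for each $t\in S$ there is a $u\in S^*$ with $u\in J$ and $utu\in J$.}
\end{equation}

Let $I_1$ and $I_2$ be the preimages of $V$ and $W$ under $\alpha$. Since $J$
generates $S$, the mapping $\alpha$ induces an isomorphism $R/I_1\to S/V$ and
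an antiisomorphism $R/I_2\to S/W$. Their inverses give a homomorphism $\pi_1$
and an antihomomorphism $\pi_2$ from $S$ to $R/(I_1+I_2)$, and these agree on
$J$. By (\ref{eq:utu}) they agree on $S$. Given $t\in S$, choose
$r_1,r_2\in R$ with $t-r_1^\alpha\in V$ and $t-r_2^\alpha\in W$. Then
$r_1-r_2\in I_1+I_2$, so there is an $r$ with $r-r_i\in I_i$ for $i=1,2$. Hence
$t-r^\alpha\in V\cap W$. This proves that $S=J+(V\cap W)$.

Finally, let $t$ and $u$ be as in (\ref{eq:utu}). Choose $v\in J$ congruent to
$u^{-1}$ modulo the nil ideal $V\cap W$. Then $v$ is a unit, and
$n:=1-vu^2v\in J$ is nilpotent. The group $J$ is closed under powers and under
$(a,b)\mapsto aba$. So $u^{-2}=v(1+n+n^2+\cdots)v\in J$, and
$t=u^{-2}\big(u(utu)u\big)u^{-2}\in J$.
\end{proof}

\para
It remains to consider the whole group $\GL_2(R)$. Let $\iota:R\to U$ be the
\emph{universal} Jordan homomorphism: $U$ is the ring generated by symbols
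$r^\iota$, $r\in R$, subject to the relations which define a Jordan
homomorphism. Every Jordan homomorphism defined on $R$ has the form
$\alpha=\iota\mu$ with a ring homomorphism $\mu$. By Theorem \ref{thm:main}
(c), $\ha$ is $\hat\iota$ followed by a base change.

\begin{thm}\label{thm:universal}
There is a group homomorphism
$\Aut\M_2(R)\to\Aut\M_2(U):\sigma\mapsto\hat\sigma$ with respect to which
$\hat\iota:\GG(R)\to\GG(U)$ is equivariant. In particular, $\GL_2(R)$ acts on
$\GG(U)$ by harmonic bijections, and $\hat\iota$ is $\GL_2(R)$-equivariant.
\end{thm}

\begin{proof}
Here $B=\M_2(U)$. Given $\sigma\in\Aut A$, put $e:=E_{11}^\sigma$,
$x_r:=(rE_{12})^\sigma$, and $y_r:=(rE_{21})^\sigma$. By Theorem
\ref{thm:idem} (c), the elements $\hat e,\hat x_1,\hat y_1,1-\hat e$ are matrix
units of $B$, and
\[
 \hat y_r=\hat y_1\hat x_r\hat y_1,\qquad
 \hat x_{aba}=\hat x_a\hat y_b\hat x_a .
\]
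So $r\mapsto\hat x_r\hat y_1$ is a Jordan homomorphism $R\to\hat eB\hat e$. It
factors through a ring homomorphism $U\to\hat eB\hat e$. Using the matrix
units, we obtain an endomorphism $\hat\sigma$ of $B$ with
\[
 (r^\iota E_{12})^{\hat\sigma}=\hat x_r,\qquad
 (r^\iota E_{21})^{\hat\sigma}=\hat y_r .
\]
By Theorem \ref{thm:idem} (d), $B$ is generated by $B^{\hat\sigma}$ and
$Z(B)$. Hence $\hat\sigma$ maps $Z(B)$ into itself.

Extend $\sigma$ and $\hat\sigma$ linearly over a test ring $k$. Suppose that
$g$ and $g^\sigma$ are both in $\E_2(R_k)$, and let $h$ be a lift of $g$. Write
$g$ as a product of matrices (\ref{eq:transv}). Then $g^\sigma$ is a product of
transvections $1+x_r$ and $1+y_r$ with $r\in R_k$. Up to a central unit,
$h^{\hat\sigma}$ is the corresponding product of the $1+\hat x_r$ and
$1+\hat y_r$. By Theorem \ref{thm:main} (b) for $\iota_k$, the matrix
$h^{\hat\sigma}$ is a lift of $g^\sigma$.

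This applies to $g=\tau_f(s)$ and $g=1+\eta x$, where $f$ is balanced and
$x\in A_{\pm1}(f)$. The uniqueness in Theorem \ref{thm:idem} gives
\[
 \widehat{f^\sigma}=\hat f^{\hat\sigma},\qquad
 \widehat{x^\sigma}=\hat x^{\hat\sigma}.
\]
The first equation is the equivariance. The second shows that
$\widehat{\sigma\rho}$ and $\hat\sigma\hat\rho$ agree on the generators
$r^\iota E_{ij}$, $i\neq j$, for all $\sigma,\rho\in\Aut A$. As the identity
goes to the identity, each $\hat\sigma$ is an automorphism.
\end{proof}

\begin{exa}
For an arbitrary $\alpha$, equivariance under $\GL_2(R)$ is impossible even on
$C$. Let $R$ be the exterior algebra on two generators $a,b$ over a field. The
linear mapping $\alpha$ which annihilates $a$ and fixes $1$, $b$, $ab$ is a
Jordan endomorphism; this example belongs to the class in
\cite[Examples 3.8 (d)]{bh}. The points $R(a,1)$ and $R(0,1)$ have the same
image. The matrix $\diag(1+b,1)$ takes them to $R(a+ab,1)$ and $R(0,1)$, whose
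images are distinct.
\end{exa}

\section{On the ordinary projective line}\label{se:ordinary}

\para
Again let $S:=R''$. By Lemma \ref{lem:id} (a), the ring
$\overline S:=S/(V+W)$ is commutative, and $\alpha$ induces a ring homomorphism
$R\to\overline S$. For $g\in\GL_2(R)$ let $\Delta(g)\in\overline S^*$ be the
determinant of the image of $g$.

\begin{thm}\label{thm:free}
Let $g\in\GL_2(R)$ and $p=R(1,0)g$. Then $p^\ha\in\PP(R'')$ if and only if
$\Delta(g)=\overline a_1^{\,-1}\overline a_2$ for some units $a_1$ of $S/V$ and
$a_2$ of $S/W$, where the bars denote images in $\overline S$.
\end{thm}

\begin{proof}
We have $p=R^2e$ with $e=g^{-1}E_{11}g$. Let $g_1:=g^\alpha\in\GL_2(S/V)$ and
$g_2:=(g^{-1})^\natural\in\GL_2(S/W)$. Since $E_{22}^\natural=E_{11}$, Theorem
\ref{thm:idem} (e) shows that the reductions of $\hat e$ modulo $V$ and $W$ are
$g_1^{-1}E_{11}g_1$ and $g_2^{-1}E_{11}g_2$. So the two reductions of $p^\ha$
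are freely generated by the first rows of $g_1$ and $g_2$. Over $\overline S$
we have $\overline g_2=\Delta(g)^{-1}\overline g_1$.

Suppose that $p^\ha$ is freely generated by one row. The two reductions of this
row are the first rows of $a_1g_1$ and $a_2g_2$ for certain units $a_1,a_2$.
Comparing them over $\overline S$ gives
$\overline a_1=\overline a_2\Delta(g)^{-1}$.

Conversely, let $a_1,a_2$ be such units. Then $a_1g_1$ and $a_2g_2$ agree over
$\overline S$, and so do their inverses. Hence they are the reductions of a
matrix $h\in B$ which is invertible modulo $N$. As $N$ is nil, $h$ is
invertible. The idempotents $\hat e$ and $h^{-1}E_{11}h$ are congruent modulo
$N$, and therefore conjugate. Thus $S^2\hat e\in\PP(S)$.
\end{proof}

\begin{cor}\label{cor:free}
Let $R_\ab$ be the largest commutative quotient of a ring $R$. The following
are equivalent.
\begin{enumerate}
\item $\PP(R)^\ha\subseteq\PP(R')$ for every Jordan homomorphism
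 $\alpha:R\to R'$.
\item For each $g\in\GL_2(R)$, the determinant of its image over $R_\ab$ is the
 image of a unit of $R$.
\end{enumerate}
In particular, \textup{(a)} holds if $R^*\to R_\ab^*$ is surjective, for
instance if $R$ is commutative.
\end{cor}

\begin{proof}
Assume (b). Then $\Delta(g)$ is the image of a unit of $R$, hence of a unit of
$S/V$, and Theorem \ref{thm:free} applies. Now assume (a). Let $\alpha$ be
$r\mapsto(r,r)$, with codomain the subring $S$ of $R\times R^\op$ generated by
these pairs. The two projections give homomorphisms $S/V\to R$ and
$S/W\to R^\op$ which induce one and the same homomorphism
$\overline S\to R_\ab$. By Theorem \ref{thm:free}, the determinant of $g$ over
$R_\ab$ is a quotient of the images of two units of $R$.
\end{proof}

\para\label{para:toep}
We finish by showing that the need for $\GG$ does not stem from our particular
construction. Two facts on Toeplitz operators are required. For $d=1,2$ let
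$H_d$ be the Hardy space of the unit sphere $\Sp^{2d-1}\subseteq\CC^d$.

First, assigning to a continuous function $f$ on $\Sp^{2d-1}$ its Toeplitz
operator $T_f$ on $H_d$ gives an injective unital $*$-homomorphism into the
Calkin algebra \cite{cob}. Second, for continuous
$F:\Sp^{2d-1}\to\GL_2(\CC)$ the Fredholm index of $T_F$ defines an isomorphism
$\pi_{2d-1}(\GL_2(\CC))\to\ZZ$; this is the index theorem for Toeplitz
operators \cite{ven,bdm}.

The rings below differ by reversing the multiplication on one side of a fibre
product. This device is known from Kaplansky's example of a non-standard Jordan
automorphism; see \cite[Section 2]{bre}.

\begin{thm}\label{thm:toeplitz}
There is a Jordan isomorphism $\alpha:R\to R'$ such that $\PP(R')$ is connected
and $\PP(R)$ has infinitely many connected components. No extension
$\PP(R)\to\PP(R')$ of $\oa$ is injective, and $\ha$ maps every point of
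$\PP(R)\setminus C$ to a point outside $\PP(R')$.
\end{thm}

\begin{proof}
Let $X$ be the disjoint union of $\Sp^1$ and $\Sp^3$, and let $\cK$ be the
algebra of all compact operators on $H_1\oplus H_2$. The operators $T_f+K$,
with $f\in C(X)$ and $K\in\cK$, form a $C^*$-algebra $\cT$ with
$\cT/\cK=C(X)$. We call $f$ the symbol of $T_f+K$.

For continuous $F:X\to\GL_2(\CC)$ let $i_1(F)$ and $i_2(F)$ be the indices on
the two spheres. By \ref{para:toep}, they classify $F$ up to homotopy and take
all pairs of integer values. A Fredholm operator has an invertible compact
perturbation exactly when its index vanishes. So $F$ is the symbol of a matrix
in $\GL_2(\cT)$ if and only if $i_1(F)+i_2(F)=0$. Transposition preserves
determinants, and it acts on $\mathrm{SU}(2)=\Sp^3$ as the reflection
$(z,w)\mapsto(z,-\overline w)$. Hence
\[
 i_1(F^{\mathsf T})=i_1(F),\qquad i_2(F^{\mathsf T})=-i_2(F).
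\]
Define the Banach algebras
\[
 R:=\{(a,b)\in\cT\times\cT\mid a-b\in\cK\},\qquad
 R':=\{(a,b)\in\cT\times\cT^\op\mid a-b\in\cK\}.
\]
The identity of the underlying set is a Jordan isomorphism $\alpha:R\to R'$.

The index $i_2$ of the symbol gives a homomorphism $\GL_2(R)\to\ZZ$. It is
surjective, because $(g,g)\in\GL_2(R)$ for every $g\in\GL_2(\cT)$. As
$\pi_3(\CC^*)=0$, it vanishes on triangular matrices, and hence on $\E_2(R)$
and on the stabilizer of $R(1,0)$. So $R(1,0)g\mapsto i_2(g)$ is a well defined
surjection $\PP(R)\to\ZZ$. Any two distant points have the form $R(1,0)g$ and
$R(1,0)E(0)g$, so this function is constant on connected components. Thus there
are infinitely many of them.

Now let $g=(g_1,g_2)\in\GL_2(R')$ have the symbol $F$. Then $g_1$ and
$g_2^{\mathsf T}$ are in $\GL_2(\cT)$, whence
$i_1(F)+i_2(F)=i_1(F)-i_2(F)=0$. So $F$ is null-homotopic, and therefore a
product of exponentials in $\M_2(C(X))$. This product is the symbol of a
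product of exponentials in $\M_2(R')$. Hence $g$ can be joined by a path in
$\GL_2(R')$ to a matrix $1+K$ with entries of $K$ in $\cK\times\cK^\op$. The
matrix $1+zK$ is invertible for all $z\in\CC$ outside a closed discrete set, so
$1+K$ can be joined to $1$. Thus the topological group $\GL_2(R')$ is
connected. Its subgroup $\GE_2(R')$ is open, since it contains all invertible
matrices with an invertible $(1,1)$-entry. It follows that
$\GL_2(R')=\GE_2(R')$, and $\PP(R')=R'(1,0)\E_2(R')$ is connected.

By (\ref{eq:oa}), $\oa$ already maps $C$ onto $\PP(R')$. As $C\ne\PP(R)$ and
$\ha$ is injective, the remaining assertions follow.
\end{proof}

Together with Theorem \ref{thm:unique}, this shows that no assignment of
mappings $\PP(R)\to\PP(R')$ to all Jordan homomorphisms can have the two
properties stated there.

\begin{thebibliography}{99}

\bibitem{bart}
Bartolone C (1989) Jordan homomorphisms, chain geometries and the fundamental
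theorem. Abh Math Sem Univ Hamburg \textbf{59}: 93--99

\bibitem{bn}
Bertram W, Neeb K-H (2004) Projective completions of Jordan pairs. Part I: The
generalized projective geometry of a Lie algebra. J Algebra \textbf{277}:
474--519

\bibitem{bh}
Blunck A, Havlicek H (2003) Jordan homomorphisms and harmonic mappings. Monatsh
Math \textbf{139}: 111--127; arXiv:1304.0178

\bibitem{bh05}
Blunck A, Havlicek H (2005) On bijections that preserve complementarity of
subspaces. Discrete Math \textbf{301}: 46--56

\bibitem{bdm}
Boutet de Monvel L (1979) On the index of Toeplitz operators of several complex
variables. Invent Math \textbf{50}: 249--272

\bibitem{bre}
Bre\v sar M (2024) Splittable Jordan homomorphisms and commutator ideals.
arXiv:2410.07052

\bibitem{bz}
Bre\v sar M, Zelmanov E (2025) Jordan homomorphisms: A survey.
arXiv:2510.16876

\bibitem{cao}
Cao Minh Nam (2026) Orthogonality of defect ideals for Jordan homomorphisms.
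arXiv:2610.17518

\bibitem{cob}
Coburn LA (1973) Singular integral operators and Toeplitz operators on odd
spheres. Indiana Univ Math J \textbf{23}: 433--439

\bibitem{cohn}
Cohn PM (1966) On the structure of the $\GL_2$ of a ring. Inst Hautes \'Etudes
Sci Publ Math \textbf{30}: 365--413

\bibitem{hav15}
Havlicek H (2015) Von Staudt's theorem revisited. Aequationes Math
\textbf{89}: 459--472; arXiv:1302.4042

\bibitem{hav20}
Havlicek H (2020) Germ\'an Ancochea's work on projectivities, harmonicity
preservers and semi-homomorphisms. arXiv:2004.00886

\bibitem{her}
Herstein IN (1956) Jordan homomorphisms. Trans Amer Math Soc \textbf{81}:
331--341

\bibitem{jr}
Jacobson N, Rickart CE (1950) Jordan homomorphisms of rings. Trans Amer Math
Soc \textbf{69}: 479--502

\bibitem{lam}
Lam TY (1991) A First Course in Noncommutative Rings. New York: Springer

\bibitem{smi}
Smiley MF (1957) Jordan homomorphisms onto prime rings. Trans Amer Math Soc
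\textbf{84}: 426--429

\bibitem{vas}
Vaserstein LN (1969) On the stabilization of the general linear group over a
ring. Math USSR Sb \textbf{8}: 383--400

\bibitem{ven}
Venugopalkrishna U (1972) Fredholm operators associated with strongly
pseudoconvex domains in $\CC^n$. J Funct Anal \textbf{9}: 349--373

\end{thebibliography}
\end{document}
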